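\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}
\newtheorem{rem}[teor]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\EE}{{\sf E}}
\newcommand{\TAP}{{\rm TAP}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bfm}{{\boldsymbol m}}
\newcommand{\bfv}{{\boldsymbol v}}

\begin{document}

\title[Concavity and Plefka's principle up to the AT line]{Local concavity of the TAP free energy and Plefka's variational principle up to the AT line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Thouless-Anderson-Palmer (TAP) free energy of the Sherrington-Kirkpatrick model with positive external field in the entire de Almeida-Thouless (AT) region. We show that its Hessian has no outlier above the bulk, uniformly in a macroscopic neighborhood of Bolthausen's approximate solutions. The largest eigenvalue has an explicit limit, which is negative under the strict AT condition and zero on the AT line. We also prove, in the same region, Plefka's prediction that the free energy is the supremum of the TAP free energy over the magnetizations satisfying his first condition. Under the strict AT condition, the supremum is attained at a unique point. It solves the TAP equations exactly at finite $N$, and it is approximated both by Bolthausen's iterates and by the Gibbs magnetization.
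\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Fix an inverse temperature $\beta>0$ and an external field $h>0$. Let $(g_{ij})_{i,j\le N}$ be independent standard Gaussians, and let $\bs J$ be the symmetric matrix with entries $J_{ij}=\beta(g_{ij}+g_{ji})/\sqrt{2N}$. The Sherrington-Kirkpatrick (SK) model has limiting free energy
\[
f(\beta,h)=\lim_{N\to\infty}\frac1N\E\log\bigg[2^{-N}\sum_{\sigma\in\{-1,1\}^N}\exp\Big(\frac12\sum_{i,j}J_{ij}\sigma_i\sigma_j+h\sum_i\sigma_i\Big)\bigg].
\]
We write $Z$ for a standard Gaussian and $\EE$ for expectations over such auxiliary variables. Let $q$ be the unique solution \cite[Proposition~1.3.8]{Tal} of $q=\EE\tanh^2(h+\beta\sqrt qZ)$, and put
\[
Y:=h+\beta\sqrt q\,Z,\qquad T:=\tanh Y,\qquad RS(\beta,h):=\EE\log\cosh Y+\frac{\beta^2}4(1-q)^2.
\]
The de Almeida-Thouless (AT) condition \cite{AT} is
\begin{equation}\label{e:AT}
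\beta^2\,\EE\cosh^{-4}Y\le1.
\end{equation}
Lopatto \cite{Lop} recently proved that $f=RS$ under \eqref{e:AT}. By Toninelli \cite{Ton}, this identity fails otherwise.

On $\R^N$ we use the normalized scalar product $\langle\bs x,\bs y\rangle=N^{-1}\sum_ix_iy_i$, its norm $\|\cdot\|$, and the notation $\bs x\otimes\bs y=N^{-1}\bs x\bs y^{\sf T}$. The free energy of Thouless, Anderson and Palmer \cite{TAP} is the function of $\bfm\in[-1,1]^N$ given by
\[
\TAP_N(\bfm)=\sum_{i<j}J_{ij}m_im_j+h\sum_im_i+\frac{\beta^2N}4\big(1-\|\bfm\|^2\big)^2-\sum_iI(m_i),
\]
where $I(x)=\frac{1+x}2\log(1+x)+\frac{1-x}2\log(1-x)$. Its critical points solve the TAP equations
\begin{equation}\label{e:TAP}
m_i=\tanh\Big(h+\sum_{j\ne i}J_{ij}m_j-\beta^2\big(1-\|\bfm\|^2\big)m_i\Big),\qquad i=1,\dots,N,
\end{equation}
and its Hessian at $\bfm\in(-1,1)^N$ is
\begin{equation}\label{e:H}
\bs H(\bfm)=\bs J-\diag\Big(J_{ii}+\frac1{1-m_i^2}\Big)-\beta^2\big(1-\|\bfm\|^2\big)\Id+2\beta^2\,\bfm\otimes\bfm.
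\end{equation}

Under \eqref{e:AT}, Bolthausen \cite{b1,b2} constructed magnetizations $\bfm^{(k)}$ which solve \eqref{e:TAP} approximately as $N\to\infty$ and then $k\to\infty$. We recall them in Section~\ref{s:B}. Gufler, Schertzer and Schmidt \cite[Theorem~1.4]{GSS} proved that in this limit the empirical spectral distribution of $\bs H(\bfm^{(k)})$ converges to a deterministic measure $\mu$ on $(-\infty,0]$. By the proof of \cite[Lemma~6.1]{GSS}, the right edge of its support is
\begin{equation}\label{e:edge}
\lambda_*=\min_{u>-1}\Big\{u+\beta^2\,\EE\frac1{u+\cosh^2Y}\Big\}-\beta^2(1-q).
\end{equation}
The minimum is attained at $u=-w$, where $w\in[0,1)$ is determined by
\begin{equation}\label{e:w}
\beta^2\,\EE R^2=1,\qquad R:=\frac1{\cosh^2Y-w}.
\end{equation}
This gives $\lambda_*=-\beta^2w^2\,\EE[R^2\cosh^{-2}Y]$. Thus $\lambda_*<0$ if \eqref{e:AT} is strict, and $\lambda_*=0$ on the AT line.

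Weak convergence of the spectrum does not imply concavity, since finitely many eigenvalues could be positive. Whether this happens was left open in \cite{GSS}. It does happen for magnetizations which have the same limiting empirical law but are independent of $\bs J$, as soon as $2\beta^2\EE[T^2-T^4]>1$, that is, when Plefka's second condition fails \cite[Theorem~1.5]{GSS}. Numerically, this occurs in a part of the AT region. Owen \cite{Owen} argued non-rigorously that this condition is an artifact of the independence assumption. Gayrard \cite{Gay} obtained concavity and a variational principle for the smaller functional $N^{-1}\TAP_N(\bfm)-\frac{\beta^2}4(q-\|\bfm\|^2)^2$. Her results hold in a subregion of \eqref{e:AT}, consisting of $\beta<1/(1+\sqrt q)$ and a region of large fields. For the planted model of $\mathbb Z_2$-synchronization, local concavity (in our sign convention) is due to Celentano, Fan and Mei \cite{CFM} and Celentano \cite{Cel}.

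Our first result excludes outliers above the bulk in the whole AT region, including the line. We write $\lambda_1$ for the largest eigenvalue, and w.h.p.\ for ``with probability tending to one as $N\to\infty$''.

\begin{teor}\label{t:H}
Assume \eqref{e:AT}. For every $\epsilon>0$ there is $\rho>0$ such that for all sufficiently large $k$, w.h.p.,
\[
\big|\lambda_1(\bs H(\bfm))-\lambda_*\big|\le\epsilon\qquad\text{for all }\bfm\in(-1,1)^N\text{ with }\|\bfm-\bfm^{(k)}\|\le\rho.
\]
\end{teor}

In particular, under the strict AT condition $\TAP_N$ is strongly concave near $\bfm^{(k)}$, whether or not Plefka's second condition holds. The proof is in Section~\ref{s:H}. As in \cite{Cel}, we apply the Sudakov-Fernique inequality conditionally on the iterates (Section~\ref{s:SF}). The new point is that the resulting bound equals the bulk edge for all parameters satisfying \eqref{e:AT}.

We next ask whether this neighborhood contains the global maximum. Plefka \cite{Plefka} predicted that $f(\beta,h)$ is obtained by maximizing $N^{-1}\TAP_N$ over the magnetizations satisfying his first condition,
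\[
P^1_N:=\Big\{\bfm\in[-1,1]^N:\ \frac{\beta^2}N\sum_i(1-m_i^2)^2<1\Big\}.
\]
Belius and Kistler \cite{BK} proved the analogous principle for spherical spins. For Ising spins, Chen and Panchenko \cite[Theorem~1]{CP} proved a variational principle under the constraint $\|\bfm\|^2\ge q_P-\epsilon$, where $q_P$ is the top of the support of the Parisi measure, and they posed Plefka's version as a problem. The generalized TAP representation of \cite{CPS} does not settle it, because Plefka's condition is only known to be necessary for the generalized and classical functionals to agree. Nor can one argue by concavity on $P_N^1$, which already fails for some $\beta<1$ \cite[Theorem~1.2]{GSS}. We prove the prediction in the AT region and locate all near-maximizers.

\begin{teor}\label{t:P}
Assume \eqref{e:AT}.
\begin{enumerate}
\item[(i)] In probability,
\[
\lim_{N\to\infty}\ \sup_{\bfm\in P_N^1}N^{-1}\TAP_N(\bfm)=RS(\beta,h)=f(\beta,h).
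\]
\item[(ii)] For every $\rho>0$ there is $c>0$ such that for all sufficiently large $k$, the following holds w.h.p. If $\bfm\in[-1,1]^N$ belongs to $P^1_N$ or satisfies $\|\bfm\|^2\ge q-c$, then
\[
N^{-1}\TAP_N(\bfm)>RS(\beta,h)-c\quad\Longrightarrow\quad\|\bfm-\bfm^{(k)}\|\le\rho.
\]
\end{enumerate}
\end{teor}

The second equality in (i) is Lopatto's theorem. The main difficulty is the range $\|\bfm\|^2<q$, which we treat in Section~\ref{s:below}. The proof is completed in Section~\ref{s:end}, where we also combine the two theorems to pass from approximate to exact solutions.

\begin{teor}\label{t:ex}
Assume \eqref{e:AT} with strict inequality. There are $c,\rho>0$ such that, w.h.p., $\TAP_N$ has a unique maximizer $\bfm^*$ on $P_N^1$. It is also the unique maximizer on $\{\bfm\in[-1,1]^N:\|\bfm\|^2\ge q-c\}$, it solves \eqref{e:TAP}, and no other solution lies within distance $\rho$ of it. Moreover, in probability,
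\[
\lim_{N\to\infty}\lambda_1(\bs H(\bfm^*))=\lambda_*<0,\qquad\lim_{N\to\infty}\|\bfm^*-\bfm^{\rm G}\|=0,
\]
where $\bfm^{\rm G}$ is the mean of the Gibbs measure, and $\|\bfm^*-\bfm^{(k)}\|\to0$ as $N\to\infty$ followed by $k\to\infty$.
\end{teor}

This answers the question in \cite{GSS} about concavity near the maximizer. That Bolthausen's iteration approximates $\bfm^{\rm G}$ when the overlap concentrates was shown earlier by Chen and Tang \cite{CT}.

\begin{rem}
For $\beta<1$, the set $P_N^1$ is the whole cube. In general the constraint cannot be dropped: for $h=\beta^{3/2}$ and large $\beta$, condition \eqref{e:AT} holds, but $N^{-1}\TAP_N(\bs 0)=\beta^2/4>h+\beta+\frac14\ge RS(\beta,h)$. We do not prove Plefka's prediction outside the AT region.
\end{rem}

\section{Bolthausen's algorithm}\label{s:B}
From now on \eqref{e:AT} is in force. We use the algorithm of \cite{b2}, as in \cite[Section~2]{GSS}, and write it in terms of $\bs J$. For $|t|\le q$ let
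\[
\psi(t)=\EE\big[\tanh(h+\beta\sqrt qZ)\tanh(h+\beta\sqrt qZ')\big],
\]
where $Z,Z'$ are jointly Gaussian and standard, with correlation $t/q$. By the Hermite expansion, $\psi$ is a power series with nonnegative coefficients which is not affine. Also $\psi(q)=q$ and $\psi'(q)=\beta^2\EE\cosh^{-4}Y\le1$. Hence $\psi'<1$ on $(-q,q)$, so
\begin{equation}\label{e:psi}
\psi(t)>t\qquad\text{for }-q\le t<q.
\end{equation}
Put $\gamma_1=\EE T$, $\varrho_1=\sqrt q\gamma_1$ and $\Gamma_k^2=\sum_{s\le k}\gamma_s^2$, where $\varrho_k=\psi(\varrho_{k-1})$ and $\gamma_k=(\varrho_k-\Gamma_{k-1}^2)(q-\Gamma_{k-1}^2)^{-1/2}$. Start from $\bfm^{(1)}=\sqrt q\,\bs1$. Given $\bfm^{(1)},\dots,\bfm^{(k)}$, let $\phi^{(1)},\dots,\phi^{(k)}$ be their Gram-Schmidt orthonormalization, let $\bs Q^{(k)}=\Id-\sum_{s\le k}\phi^{(s)}\otimes\phi^{(s)}$, and set
\begin{gather*}
\zeta^{(k)}=\beta^{-1}\bs Q^{(k-1)}\bs J\phi^{(k)},\\
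\bs h^{(k+1)}=h\bs1+\beta\sum_{s<k}\gamma_s\zeta^{(s)}+\beta\sqrt{q-\Gamma_{k-1}^2}\,\zeta^{(k)},\qquad\bfm^{(k+1)}=\tanh\bs h^{(k+1)}.
\end{gather*}
We need three facts, which are Proposition~4, Proposition~6 and Lemma~2 of \cite{b2}.
\begin{enumerate}
\item[(B1)] There is a filtration $(\mathcal G_k)$ such that $\zeta^{(k)}$ is $\mathcal G_k$-measurable and, given $\mathcal G_k$, the matrix $\bs Q^{(k)}\bs J\bs Q^{(k)}$ has the law of $\bs Q^{(k)}\bs J'\bs Q^{(k)}$ for an independent copy $\bs J'$ of $\bs J$.
\item[(B2)] In probability, $\|\bfm^{(k+1)}\|^2\to q$ and $\langle\bfm^{(k+1)},\phi^{(s)}\rangle\to\gamma_s$ for $s\le k$.
\item[(B3)] $\Gamma_k^2\to q$ as $k\to\infty$.
\end{enumerate}

Fix $k$. We write $o(1)$ for terms tending to $0$ in probability as $N\to\infty$. Constants in $O(\cdot)$ depend only on $\beta$ and $h$. Let $\zeta^{(0)}$ be an independent standard Gaussian vector in $\R^N$, and let
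\[
\hat\gamma=(\hat\gamma_0,\dots,\hat\gamma_k):=\Big(0,\gamma_1,\dots,\gamma_{k-1},\sqrt{q-\Gamma^2_{k-1}}\Big),\qquad|\hat\gamma|^2=q.
\]

\begin{lem}\label{l:B}
The empirical law of $(\zeta_i^{(0)},\dots,\zeta_i^{(k)})_{i\le N}$ converges in probability, in the quadratic Wasserstein distance, to the standard Gaussian law on $\R^{k+1}$. In operator norm,
\begin{equation}\label{e:dec}
\bs J=\bs Q^{(k)}\bs J\bs Q^{(k)}+\beta\sum_{s=1}^k\big(\zeta^{(s)}\otimes\phi^{(s)}+\phi^{(s)}\otimes\zeta^{(s)}\big)+o(1).
\end{equation}
Finally, $\|\bfm^{(k+1)}-\sum_{s=1}^k\hat\gamma_s\phi^{(s)}\|=d_k+o(1)$, with constants $d_k\to0$.
\end{lem}
\begin{proof}
By (B1), given $\mathcal G_{s-1}$ the vector $\zeta^{(s)}$ is centered Gaussian with covariance $\bs Q^{(s)}+2\phi^{(s)}\otimes\phi^{(s)}$. Take new independent standard Gaussian vectors $\tilde z^{(s)}$. Then the vectors $z^{(s)}=\bs Q^{(s)}\zeta^{(s)}+(\Id-\bs Q^{(s)})\tilde z^{(s)}$ are independent and standard Gaussian, and $\E\|z^{(s)}-\zeta^{(s)}\|^2=(s+2)/N$. The first claim follows from the law of large numbers. Next,
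\begin{multline*}
\bs Q^{(s-1)}\bs J\bs Q^{(s-1)}-\bs Q^{(s)}\bs J\bs Q^{(s)}\\
=\beta\big(\zeta^{(s)}\otimes\phi^{(s)}+\phi^{(s)}\otimes\zeta^{(s)}\big)-\beta\langle\phi^{(s)},\zeta^{(s)}\rangle\,\phi^{(s)}\otimes\phi^{(s)},
\end{multline*}
and $\E\langle\phi^{(s)},\zeta^{(s)}\rangle^2=2/N$. Summing over $s$ gives \eqref{e:dec}. For the last claim, expand the square and use (B2) and (B3).
\end{proof}

\section{Conditional Gaussian comparison}\label{s:SF}
For $\bfv\in\R^N$ put
\[
a(\bfv)=\big(\|\bs Q^{(k)}\bfv\|,\langle\phi^{(1)},\bfv\rangle,\dots,\langle\phi^{(k)},\bfv\rangle\big)\in\R^{k+1},\qquad\text{so that }|a(\bfv)|=\|\bfv\|.
\]
It is convenient to regard vectors as random variables. By Lemma~\ref{l:B}, given the disorder and $\zeta^{(0)}$, we can couple a uniform index $\iota\in\{1,\dots,N\}$ with a standard Gaussian vector $\bs Z\in\R^{k+1}$ so that $\EE|\bs Z-(\zeta^{(s)}_\iota)_{s}|^2=o(1)$. To vectors $\bfv$ and $\bfm$ we associate $V=v_\iota$ and $M=m_\iota$. We take $Z=\hat\gamma\cdot\bs Z/\sqrt q$ in the definition of $Y$, $T$ and $R$, and write $\|\cdot\|_2$ for the $L^2$ norm under $\EE$. Then Lemma~\ref{l:B} gives
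\begin{equation}\label{e:coup}
\|m^{(k+1)}_\iota-T\|_2=o(1),\qquad\sup_{\|\bfv\|\le1}\big|a(\bfv)\cdot\hat\gamma-\EE[TV]\big|\le d_k+o(1).
\end{equation}
The following is a version of the post-AMP Sudakov-Fernique inequality of \cite{Cel}.

\begin{lem}\label{l:SF}
Let a nonempty set $\mathcal V\subset\{\|\bfv\|\le1\}$ and a bounded function $U$ on $\mathcal V$ be determined by $\mathcal G_k$. Then
\[
\sup_{\bfv\in\mathcal V}\big\{\langle\bfv,\bs J\bfv\rangle+U(\bfv)\big\}\le\sup_{\bfv\in\mathcal V}\big\{2\beta\,\EE[(a(\bfv)\cdot\bs Z)V]+U(\bfv)\big\}+o(1).
\]
\end{lem}
\begin{proof}
Condition on $\mathcal G_k$. For $\bs x$ in the range of $\bs Q^{(k)}$, let $\Xi_{\bs x}=\langle\bs x,\bs J\bs x\rangle$ and $\Xi'_{\bs x}=2\beta\|\bs x\|\langle\zeta^{(0)},\bs x\rangle$. By (B1) these are centered Gaussian processes, and
\begin{multline*}
{\rm Var}(\Xi'_{\bs x}-\Xi'_{\bs y})-{\rm Var}(\Xi_{\bs x}-\Xi_{\bs y})\\
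=\frac{2\beta^2}N\Big[\big(\|\bs x\|^2-\|\bs y\|^2\big)^2+2\big(\|\bs x\|\|\bs y\|-\langle\bs x,\bs y\rangle\big)^2\Big]\ge0.
\end{multline*}
By \eqref{e:dec}, $\langle\bfv,\bs J\bfv\rangle=\Xi_{\bs Q^{(k)}\bfv}+2\beta\sum_{s=1}^ka_s(\bfv)\langle\zeta^{(s)},\bfv\rangle+o(1)$ uniformly in $\bfv$. The Sudakov-Fernique inequality for processes with equal means \cite{Vit} shows that replacing $\Xi$ by $\Xi'$ does not decrease the conditional expectation of the supremum. Both suprema have conditional variance $O(1/N)$ by Gaussian concentration, so the comparison holds in probability up to $o(1)$. Finally, $\|(\Id-\bs Q^{(k)})\zeta^{(0)}\|=o(1)$, and $\sum_{s=0}^ka_s(\bfv)\langle\zeta^{(s)},\bfv\rangle=\EE[(a(\bfv)\cdot\bs Z)V]+o(1)$ uniformly in $\bfv$.
\end{proof}

Since $\max_i|J_{ii}|=o(1)$, we may add or remove the diagonal of $\bs J$ when applying this lemma.

\section{Proof of Theorem~\ref{t:H}}\label{s:H}
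Put $c_1=2\beta^2-\beta^2\EE R/q$ and $c_2=\beta/\sqrt q$. For a standard Gaussian $G$ independent of $Z$, define the quadratic form
\[
\mathcal Q(V)=\frac{\EE[GV]^2}{\EE R}+c_1\EE[TV]^2+2c_2\,\EE[TV]\,\EE[ZV].
\]
The absence of outliers comes from the following inequality, proved at the end of this section.

\begin{lem}\label{l:Q}
For every square integrable $W$, we have $\mathcal Q(\sqrt R\,W)\le\EE W^2$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{t:H}]
We work around $\bfm^{(k+1)}$. Let $\rho\le1$, and take $k$ so large that $d_k\le\rho$.

\emph{Upper bound.} Apply Lemma~\ref{l:SF} on the unit sphere, with $U(\bfv)$ the supremum over the admissible $\bfm$ of the terms in $\langle\bfv,\bs H(\bfm)\bfv\rangle$ that do not involve $\bs J$. Fix such $\bfv$ and $\bfm$, and let $t=a(\bfv)\cdot\hat\gamma$. Then
\[
a(\bfv)\cdot\bs Z=\frac t{\sqrt q}Z+\sqrt{1-t^2/q}\;G
\]
with $G$ standard Gaussian and independent of $Z$. By \eqref{e:coup}, w.h.p.\ and uniformly in $\bfv$ and $\bfm$, we have $\|M-T\|_2=O(\rho)$ and $t=\EE[TV]+O(\rho)$. So, up to $O(\rho)$, we have to bound
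\[
F=2\beta\sqrt{1-t^2/q}\,\EE[GV]+2c_2t\,\EE[ZV]+2\beta^2t^2-\EE\frac{V^2}{1-M^2}-\beta^2(1-q).
\]
The first term is at most $\beta^2(1-t^2/q)\EE R+\EE[GV]^2/\EE R$. Let
\[
R_M=\frac{1-M^2}{1-w(1-M^2)},\qquad W=\frac V{\sqrt{R_M}},
\]
so that $\EE[V^2/(1-M^2)]=w+\EE W^2$. Since $\lambda_*=-w+\beta^2\EE R-\beta^2(1-q)$, we get
\[
F\le\lambda_*+\mathcal Q(V)-\EE W^2+O(\rho).
\]
As $\EE V^2=1$, we have $\mathcal Q(V)\le C$ for a constant $C$. If $\EE W^2\ge C$, then $F\le\lambda_*+O(\rho)$. Otherwise, we use that $R_M$ is a Lipschitz function of $M$ which equals $R$ at $M=T$. For $\xi\in\{G,Z,T\}$, this gives
\[
\big|\EE[\xi(V-\sqrt RW)]\big|\le\|W\|_2\,\EE\big[\xi^2|R_M-R|\big]^{1/2}=O(\sqrt\rho).
\]
Hence $\mathcal Q(V)=\mathcal Q(\sqrt RW)+O(\sqrt\rho)$, and Lemma~\ref{l:Q} yields $F\le\lambda_*+O(\sqrt\rho)$.

\emph{Lower bound.} By \cite[Theorem~1.4 and its proof]{GSS}, the empirical spectral distribution of $\bs H(\bfm^{(k+1)})$ converges to $\mu$ for each fixed $k$. So there is $c>0$, independent of $k$, such that w.h.p.\ at least $cN$ eigenvalues exceed $\lambda_*-\epsilon/3$. We have $\|M-T\|_2=O(\rho)$ and $|T|<1$ almost surely. Hence, for small $\rho$, w.h.p.\ every admissible $\bfm$ has fewer than $cN$ indices $i$ at which $(1-m_i^2)^{-1}$ and $(1-(m_i^{(k+1)})^2)^{-1}$ differ by more than $\epsilon/3$. The span of the eigenvectors just mentioned contains a unit vector $\bfv$ which vanishes at these indices. By \eqref{e:H}, $\langle\bfv,\bs H(\bfm)\bfv\rangle\ge\lambda_*-2\epsilon/3-O(\rho)$.
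\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:Q}]
The variable $G\sqrt R$ has squared norm $\EE R$ and is orthogonal to the plane spanned by $T\sqrt R$ and $Z\sqrt R$. It therefore suffices to consider $W$ in this plane. There the form $W\mapsto\mathcal Q(\sqrt RW)$ has one negative and one positive eigenvalue, say $\mu_-$ and $\mu_+$. We must show that $\Delta:=(1-\mu_-)(1-\mu_+)\ge0$. Computing this $2\times2$ determinant and integrating by parts, with primes denoting derivatives in $Y$, we find
\begin{align*}
\Delta&=\big(1-c_2\EE[ZTR]\big)^2-\EE[T^2R]\big(c_1+c_2^2\EE[Z^2R]\big)\\
&=\big(1-\beta^2\EE(TR)'\big)^2-A\big(2+\beta^2\EE R''\big),\qquad A:=\beta^2\EE[T^2R].
\end{align*}
We have $R'=-2TR-2wTR^2$ and $(1-T^2)R=R^2-w(1-T^2)R^2$. With \eqref{e:w}, these give
\[
1-\beta^2\EE(TR)'=e+2A,\qquad e:=w\beta^2\EE[(1+T^2)R^2]\ge w.
\]
Using also $R''=-2(TR)'-2w(TR^2)'$, we obtain the two expressions
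\begin{align}
\Delta&=(e+2A)^2-2A-A\beta^2\EE R''\label{e:D1}\\
&=e^2+2Aw\Lambda,\qquad\Lambda:=\beta^2\EE\big[(1+T^2)R^2+(TR^2)'\big].\label{e:D2}
\end{align}

We collect some bounds. Let $\bar w=1-w$ and $p=\beta\EE R\le1$. Since $T^2$ increases and $R$ decreases with $|Y|$, we have $A\le\beta qp$. Since $R$ is a convex function of $1-T^2$, Jensen's inequality gives $\beta\le1/\EE R\le(1-q)^{-1}-w$. Thus
\begin{equation}\label{e:A}
A\le\beta qp\le q\Big(\bar w+\frac q{1-q}\Big).
\end{equation}
Next, $R=(\sinh^2Y+\bar w)^{-1}$, so $|TR|\le(2\sqrt{\bar w})^{-1}$. As $h>0$, the product $ZT$ can be negative only if $Z<0$. Therefore
\begin{equation}\label{e:L1}
\Lambda\ge1+\frac\beta{\sqrt q}\EE[ZTR^2]\ge1-\frac{\beta\,\|Z_-\|_2\|R\|_2}{2\sqrt{q\bar w}}=1-\frac1{\sqrt{8q\bar w}}.
\end{equation}
Finally, let $u=\sinh^2Y/\bar w$. The integrand in $\Lambda$ equals $2\bar w^{-2}(1-u)(1+u)^{-3}$, and $(1-u)(1+u)^{-3}\ge1-4u/(1+u)\ge1-4T^2/\bar w$. Hence
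\begin{equation}\label{e:L2}
\Lambda\ge2\beta^2\bar w^{-2}\big(1-4q/\bar w\big).
\end{equation}

\emph{Case $\bar w\ge3/4$.} Then $q\le\bar w/4$ or $8q\bar w\ge1$. So $\Lambda\ge0$ by \eqref{e:L2} or \eqref{e:L1}, and $\Delta\ge0$ by \eqref{e:D2}.

\emph{Case $1/7\le\bar w\le3/4$.} By \eqref{e:L1} we may assume $z:=\sqrt{8q\bar w}<1$. As $q\le z^2$, the bounds \eqref{e:A} and \eqref{e:L1} give
\[
-2A\Lambda\le\frac{z(1-z)}4+\frac{z^3}{32\bar w^2(1+z)}\le\frac1{16}+\frac1{64\bar w^2}\le1-\bar w.
\]
The last inequality holds at both ends of the interval, hence throughout by convexity. So $\Delta\ge e^2-w^2\ge0$ by \eqref{e:D2}.

\emph{Case $\bar w\le1/7$.} Since $\beta^2{\rm Var}(R)=1-p^2$, Cauchy-Schwarz and \eqref{e:A} give
\[
A\beta^2\EE R''=\frac Aq\,\EE[(Z^2-1)R]\le\sqrt2\,p\sqrt{1-p^2}\le\frac1{\sqrt2}.
\]
As $e\ge6/7$, we have $(e+2A)^2-2A\ge e^2\ge36/49>1/\sqrt2$. So $\Delta>0$ by \eqref{e:D1}.
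\end{proof}

\section{Plefka's condition at small self-overlap}\label{s:below}
For a $[-1,1]$-valued random variable $M$ and a standard Gaussian $Z'$, with any joint law, let
\[
\Phi(M,Z')=\EE\big[(h+\beta\|M\|_2Z')M-I(M)\big]+\frac{\beta^2}4\big(1-\EE M^2\big)^2.
\]
For every nonempty $\mathcal V\subset[-1,1]^N$ determined by $\mathcal G_k$, Lemma~\ref{l:SF} gives
\begin{equation}\label{e:Phi}
\sup_{\bfm\in\mathcal V}N^{-1}\TAP_N(\bfm)\le\sup_{\bfm\in\mathcal V}\Phi(M,Z_\bfm)+o(1),\qquad Z_\bfm:=\frac{a(\bfm)\cdot\bs Z}{\|\bfm\|},
\end{equation}
with $Z_{\bs0}:=Z$. This section proves the following deterministic bound.

\begin{lem}\label{l:below}
Let $r_1<q$. The supremum of $\Phi(M,Z')$ over all pairs with $\EE M^2\le r_1$ and $\beta^2\EE(1-M^2)^2\le1$ is strictly smaller than $RS(\beta,h)$.
\end{lem}
\begin{proof}
Throughout this section, $s=s(x)=1-x^2$. For $\ell\in\R$ and $\nu\ge0$ define
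\begin{multline*}
\Psi(r,\ell,\nu)=\EE\max_{|x|\le1}\Big\{(h+\beta\sqrt rZ)x-I(x)-\frac\ell2(x^2-r)-\frac\nu4\big(s^2-\beta^{-2}\big)\Big\}\\+\frac{\beta^2}4(1-r)^2,
\end{multline*}
and let $\varphi(r)=\inf_{\ell,\nu}\Psi(r,\ell,\nu)$. Every admissible pair satisfies $\Phi(M,Z')\le\varphi(\EE M^2)$ and, by Jensen's inequality, $\EE M^2\ge r_0:=(1-1/\beta)_+$. Note that $r_0<q$ by \eqref{e:AT}.

For $r\in(r_0,1)$, testing the maximum with $x=\sqrt{r\pm\epsilon}$ shows that $\Psi\ge c(|\ell|+\nu)-C$ with $c>0$, locally uniformly in $r$. So on $(r_0,1)$ the infimum is attained and $\varphi$ is continuous. Let $r\in(r_0,q)$ and let $(\ell,\nu)$ be a minimizer. By Lemma~\ref{l:der} below, $\varphi(r')\le\Psi(r',\ell,\nu)<\varphi(r)$ for $r'$ slightly smaller than $r$. Hence on each compact subinterval of $(r_0,q)$, the minimum of $\varphi$ is attained only at the left endpoint. It follows that $\varphi$ is strictly increasing on $(r_0,q]$. Moreover, $\varphi(q)\le\Psi(q,0,0)=RS(\beta,h)$.

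It remains to consider $\EE M^2=r_0$. Then $|M|$ is constant, so $M$ is a uniform limit of variables of constant modulus $\sqrt r$ with $r\downarrow r_0$. These satisfy the constraint $\beta^2(1-r)^2\le1$, and so $\Phi(M,Z')\le\varphi(r_0+)<RS(\beta,h)$.
\end{proof}

We now describe the maximizer in the definition of $\Psi$. Let $\tau(x)=\tanh^{-1}(x)/x=\sum_{j\ge0}x^{2j}/(2j+1)$, and put
\[
X(x)=x\big(\tau(x)+\ell-\nu s\big),\qquad L(x)=\ell+\nu(2-3s),\qquad\text{so that }sX'=1+sL.
\]
Let $x_0$ be the largest zero of $X$ in $[0,1)$. Since $X(x)/x$ increases on $(0,1)$, we have $X\le0$ on $[0,x_0]$ and $X'>0$ on $(x_0,1)$. At a field value $y\ne0$, the maximizer $M(y)$ is therefore unique. It is odd in $y$, and for $y>0$ it is the solution of $X(M)=y$ in $(x_0,1)$. It jumps from $-x_0$ to $x_0$ at $y=0$, and elsewhere
\begin{equation}\label{e:M'}
M'=\frac S{1+SL(M)},\qquad S:=1-M^2.
\end{equation}

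For $\theta\in\R$ we introduce the polynomials
\[
\chi(x)=(1-\theta s)(1+sL)-1,\qquad K(x)=\int_x^1\chi(x')\,\rmd x'.
\]
On $(x_0,1)$, $\chi$ has the sign of $L/(1+sL)-\theta$. This is nondecreasing in $x$, because its derivative in $s$ is $-(3\nu+L^2)/(1+sL)^2$. Consequently, for $x\in(x_0,1)$,
\begin{equation}\label{e:cross}
\chi(x)>0\quad\Longrightarrow\quad\chi>0\text{ on }[x,1)\text{ and }K(x)>0.
\end{equation}
Write $s_0=1-x_0^2$ and $\varsigma=\min\{s_0,2/3\}$. The next lemma, proved at the end of the section, supplies a test function for Gaussian integration by parts.

\begin{lem}\label{l:K}
Let $\ell,\nu>0$. There are $\delta>0$ and $0<A<\sqrt2\,\delta/\varsigma$ such that, for $\theta=\ell-\delta$,
\[
K(x_0)\le x_0\qquad\text{and}\qquad K\le A\,\varsigma\sqrt{1-\varsigma}\;s\quad\text{on }[x_0,1].
\]
\end{lem}

\begin{lem}\label{l:der}
If $r\in(r_0,q)$ and $(\ell,\nu)$ minimizes $\Psi(r,\cdot,\cdot)$, then $\partial_r\Psi(r,\ell,\nu)>0$.
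\end{lem}
\begin{proof}
We evaluate $M$, $M'$ and $S$ at $h+\beta\sqrt rZ$. Since the maximizer is almost surely unique, $\Psi$ is continuously differentiable. The first order conditions are
\[
\EE M^2=r,\qquad\beta^2\EE S^2\le1,\quad\text{with equality if }\nu>0.
\]
If $\ell\le0$, then $|M(y)|\ge\tanh|y|$, so $r\ge\EE\tanh^2(h+\beta\sqrt rZ)$. This is impossible for $r<q$, because the reverse inequality is strict at $r=0$ and $q$ is the only fixed point. Hence $\ell>0$. We have
\begin{equation}\label{e:der}
2\partial_r\Psi=\ell+\frac\beta{\sqrt r}\EE[ZM]-\beta^2\EE S.
\end{equation}
Integrating by parts, discarding the nonnegative jump of $M$, and using \eqref{e:M'},
\[
2\partial_r\Psi\ge\ell-\beta^2\,\EE\frac{S^2L(M)}{1+SL(M)}.
\]
If $\nu=0$, then $L=\ell$ and the right-hand side is positive. Let $\nu>0$. Since $L/(1+sL)\le L$ and $\EE S^3\ge\EE S\,\EE S^2$, the right-hand side is at least $\nu\beta^2\EE[3S^3-2S^2]\ge\nu(1-3r)$. So we may assume $r\ge1/3$. As also $r=\EE M^2\ge x_0^2$, we then have $r\ge1-\varsigma$.

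Take $\delta$, $A$ and $\theta$ from Lemma~\ref{l:K}, and put $\widetilde K(x)={\rm sign}(x)K(|x|)_+$. The function $y\mapsto M(y)-\widetilde K(M(y))$ has a nonnegative jump at $0$, since $K(x_0)\le x_0$. By \eqref{e:cross}, $\chi\le0$ wherever $K\le0$. So almost everywhere the derivative of this function is at least $(1+\chi(M))M'=S-\theta S^2$. Integration by parts gives
\[
\frac\beta{\sqrt r}\EE\big[Z(M-\widetilde K(M))\big]\ge\beta^2\EE S-\theta.
\]
As $h>0$, the product $Z\widetilde K(M)$ can be negative only if $Z<0$. Also $|\widetilde K(M)|\le A\varsigma\sqrt r\,S$. Thus
\[
\frac\beta{\sqrt r}\EE\big[Z\widetilde K(M)\big]\ge-A\varsigma\beta\,\|Z_-\|_2\|S\|_2=-\frac{A\varsigma}{\sqrt2}>-\delta.
\]
Inserting these two bounds into \eqref{e:der} yields $2\partial_r\Psi>\ell-\theta-\delta=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:K}]
Let $\tau_0=\tau(x_0)$. From the power series, $\tau$ is increasing and convex in $x^2$, while $s\tau$ is decreasing in $x^2$. Moreover $\tau(1/\sqrt3)=1.1405\ldots<8/7$. Hence
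\begin{equation}\label{e:tau}
\varsigma\tau_0\le\frac{16}{21},\qquad\text{and}\qquad\tau_0\le\frac{10-3s_0}7\le\frac87\quad\text{if }s_0\ge\frac23.
\end{equation}
By the definition of $x_0$,
\begin{equation}\label{e:x0}
\nu s_0\le\ell+\tau_0,\qquad\text{with equality if }x_0>0.
\end{equation}
We will also use that $xs\le\varsigma\sqrt{1-\varsigma}$ on $[x_0,1]$.

Let $p_j(x)=\int_x^1s^j$, so that $xs^2=4p_1-5p_2$ and $xs^3=6p_2-7p_3$. Since $\chi=s(\delta+2\nu-3\nu s)-\theta s^2L$, we obtain
\begin{gather}
K=\frac{\delta+2\nu}4\,xs^2-\frac{2\nu-5\delta}4\,p_2-\theta B,\label{e:K}\\
B(x):=\int_x^1s^2L=\frac{(\ell+2\nu)xs^3+(7\ell-4\nu)p_3}6.\label{e:Bx}
\end{gather}

\emph{Case 1: $\ell<3\nu\varsigma/7$.} Take $\delta=\nu\varsigma/2\le\nu/3$, so that $\theta<0$. By \eqref{e:x0}, $|\theta|\le\varsigma\tau_0/(2s_0)-\ell/2$. Together with $|\theta|\le\nu/3$, this gives $|\theta|(\ell+2\nu)\le\nu\varsigma\tau_0/s_0$. Using $7\ell<4\nu$ and $p_2\ge xs^3/6$, we find on $[x_0,1]$ that
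\[
K\le\nu xs^2\Big[\frac12+\frac\varsigma8+\frac s6\Big(\frac{\varsigma\tau_0}{s_0}-\frac1{12}\Big)\Big]\le Axs^2,\qquad A:=\nu\Big(\frac12+\frac\varsigma9+\frac{\varsigma\tau_0}6\Big).
\]
By \eqref{e:tau}, $A\le\nu(\frac12+\frac2{27}+\frac8{63})<\nu/\sqrt2=\sqrt2\delta/\varsigma$. This proves the second claim.

For the first claim it now suffices that $\nu s_0^2\le\sqrt2$. By \eqref{e:x0}, $\nu(s_0-3\varsigma/7)\le\tau_0$. If $s_0\le2/3$, this gives $\nu s_0^2\le\frac74s_0\tau_0\le\frac43$. If $s_0\ge2/3$, it gives
\[
\nu s_0^2\le\frac{(10-3s_0)s_0^2}{7s_0-2}\le\frac75.
\]
Here the numerator is convex on $[2/3,1]$, so it is enough to check the two endpoints.

\emph{Case 2: $\ell\ge3\nu\varsigma/7$.} Take $\delta=3\nu\varsigma/7\le2\nu/7$ and $A=4\nu/7<\sqrt2\delta/\varsigma$. Then $\theta\ge0$, and \eqref{e:K} gives
\begin{equation}\label{e:K2}
K\le Axs^2-\theta B.
\end{equation}
The function $L$ increases with $x$, and $L(1)>0$. Let $x_1$ be the smallest point of $[x_0,1)$ with $L(x_1)\ge0$. On $[x_1,1]$ we have $B\ge0$, so the second claim holds there. On $(x_0,x_1)$ we have $L<0\le\theta$, hence $\chi<0$, and $K$ increases with $x$. There $K(x)\le K(x_1)\le A\varsigma\sqrt{1-\varsigma}\,s(x_1)$ and $s(x_1)\le s(x)$, so the second claim holds on all of $[x_0,1]$. It remains to show $K(x_0)\le x_0$.

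Suppose first that $s_0<2/3$. In \eqref{e:Bx} we use $\ell\ge3\nu s_0/7$ and $p_3(x_0)\le s_0^4/(8x_0)$:
\[
B(x_0)\ge\frac{\nu x_0s_0^3}6\Big[2+\frac{3s_0}7-\frac{(4-3s_0)s_0}{8(1-s_0)}\Big]\ge\frac{\nu x_0s_0^3}6\Big[2-\frac{9s_0}{28}\Big]\ge\frac A2x_0s_0^3.
\]
Let $z=As_0^2$, which equals $s_0(\theta+\tau_0)$ by \eqref{e:x0}. Then \eqref{e:K2} and \eqref{e:tau} yield
\[
\frac{K(x_0)}{x_0}\le z\Big(1-\frac{\theta s_0}2\Big)=\frac{z(2+s_0\tau_0-z)}2\le\frac18\Big(2+\frac{16}{21}\Big)^2<1.
\]

Suppose now that $s_0\ge2/3$, so that $\delta=2\nu/7$. From $p_2(0)=8/15$ and $p_3(0)=16/35$ we get $K(0)=-\frac8{15}[\theta^2+\nu(1-2\theta)/7]$. Since $1+\chi=(s-\theta s^2)X'$ and $X(0)=X(x_0)=0$, integration by parts gives
\[
K(x_0)-x_0=K(0)+\int_0^{x_0}2x(1-2\theta s)|X|\,\rmd x.
\]
If $x_0>0$, then $\nu>1$, while $\rmd\tau/\rmd(x^2)\le3/4$ for $x^2\le1/3$. So $|X|\le2\nu x(x_0^2-x^2)$ on $[0,x_0]$, and the integral is at most $\frac8{15}\nu x_0^5(1-4\theta/3)_+$. As $x_0^5\le3^{-5/2}<1/14$, it suffices to show
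\begin{equation}\label{e:last}
\theta^2+\frac\nu7(1-2\theta)-\frac\nu{14}\Big(1-\frac{4\theta}3\Big)_+\ge0.
\end{equation}
By \eqref{e:x0} and \eqref{e:tau}, $\nu\le(\theta+\tau_0)/(s_0-2/7)\le3+21\theta/8$. If $\theta\le3/4$, then $\nu\le5$, and the left-hand side of \eqref{e:last} is at least $\nu(\frac15\theta^2-\frac4{21}\theta+\frac1{14})$. If $\theta\ge3/4$, it is at least $\frac14\theta^2-\frac{27}{56}\theta+\frac37$. Both quadratics have negative discriminant, which proves \eqref{e:last}.
\end{proof}

\section{Proofs of Theorems~\ref{t:P} and~\ref{t:ex}}\label{s:end}
We abbreviate $RS=RS(\beta,h)$. For self-overlaps above $q$, the upper bound $RS$ is contained in \cite{CP}. We make it strict by means of an estimate from \cite{Lop}.

\begin{lem}\label{l:above}
For every $r_1>q$ there is $c>0$ such that, w.h.p., $N^{-1}\TAP_N(\bfm)\le RS-c$ whenever $\|\bfm\|^2\ge r_1$.
\end{lem}
\begin{proof}
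Fix $r\in(q,1]$ and let $F_\ell(y)=\max_{|x|\le1}\{xy+\ell x^2-I(x)\}$. We use the Parisi formula for soft spins \cite[Theorem~5]{CP} as an upper bound, with order parameter $\bs1_{[q,r)}$. For every $\ell\in\R$, it gives
\[
\lim_{\epsilon\downarrow0}\limsup_{N\to\infty}\E\sup_{|\|\bfm\|^2-r|<\epsilon}N^{-1}\TAP_N(\bfm)\le\mathcal P(\ell),
\]
where, with $\EE'$ averaging over an independent standard Gaussian $Z'$,
\[
\mathcal P(\ell)=\EE\log\EE'\exp F_\ell\big(Y+\beta\sqrt{r-q}\,Z'\big)-\ell r-\frac{\beta^2}4(r^2-q^2)+\frac{\beta^2}4(1-r)^2.
\]
Since $F_0=\log\cosh$, we have $\mathcal P(0)=RS$ and $\mathcal P'(0)=\vartheta(r)-r$, with
\[
\vartheta(r)=\EE\,\frac{\EE'(\tanh^2\cdot\cosh)(Y+\beta\sqrt{r-q}\,Z')}{\EE'\cosh(Y+\beta\sqrt{r-q}\,Z')}.
\]
Let $\rmd Y_t=\beta^2\tanh Y_t\,\rmd t+\beta\,\rmd W_t$ with $Y_q=Y$, for a Brownian motion $W$. By \cite[Propositions~4.4 and~4.1]{Lop}, $\vartheta(r)=\EE\tanh^2Y_r$ and $\vartheta'(r)=\beta^2\EE\cosh^{-4}Y_r$. If $\beta^2(1-q)\le1$, then $\vartheta'<\beta^2(1-\vartheta)\le1$, so $\vartheta(r)<r$. If $\beta^2(1-q)>1$, the strict inequality $\vartheta(r)<r$ holds under \eqref{e:AT} by \cite[Propositions~4.3 and~4.5]{Lop}. Thus $\mathcal P(\ell)<RS$ for small $\ell>0$. We conclude by covering $[r_1,1]$ with finitely many windows and using Gaussian concentration of the supremum in each.
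\end{proof}

\begin{lem}\label{l:near}
For every $\rho>0$ there are $\epsilon,c>0$ such that for all sufficiently large $k$, w.h.p., $N^{-1}\TAP_N(\bfm)\le RS-c$ whenever $|\|\bfm\|^2-q|\le\epsilon$ and $\|\bfm-\bfm^{(k+1)}\|\ge\rho$.
\end{lem}
\begin{proof}
Take $k$ with $d_k\le\epsilon$. By \eqref{e:Phi}, it suffices to bound $\Phi(M,Z_\bfm)$ for such $\bfm$. Let $T'=\tanh(h+\beta\sqrt qZ_\bfm)$ and $t=q\,\EE[ZZ_\bfm]\in[-q,q]$. By \eqref{e:coup}, w.h.p.\ and uniformly in $\bfm$,
\[
t=\frac{\sqrt q}{\|\bfm\|}\,a(\bfm)\cdot\hat\gamma=\EE[TM]+O(\epsilon),\qquad\rho^2\le2(q-t)+O(\epsilon).
\]
For small $\epsilon$, this forces $t\le q-\rho^2/4$. By \eqref{e:psi} there is then $c'>0$, depending only on $\beta,h,\rho$, with
\[
c'\le\psi(t)-t=\EE[T(T'-M)]+O(\epsilon)\le\|T'-M\|_2+O(\epsilon).
\]
Since $I''\ge1$, we have $xy-I(x)\le\log\cosh y-\frac12(x-\tanh y)^2$. Therefore
\[
\Phi(M,Z_\bfm)\le RS-\tfrac12\|T'-M\|_2^2+O(\epsilon)\le RS-\tfrac14c'^2
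\]
if $\epsilon$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:P}]
Given $\rho$, take $\epsilon$ from Lemma~\ref{l:near}, which handles $|\|\bfm\|^2-q|\le\epsilon$. Lemma~\ref{l:above} handles $\|\bfm\|^2\ge q+\epsilon$. The bound \eqref{e:Phi} and Lemma~\ref{l:below} handle the points of $P_N^1$ with $\|\bfm\|^2\le q-\epsilon$. This proves (ii) for a sufficiently small $c\le\epsilon$.

By \cite[Theorem~1.3]{GSS}, $N^{-1}\TAP_N(\bfm^{(k)})\to RS$ in $L^1$ as $N\to\infty$ followed by $k\to\infty$. W.h.p.\ the operator norm of $\bs J$ is at most $3\beta$, and then $N^{-1}\TAP_N$ has a modulus of continuity for $\|\cdot\|$ that does not depend on $N$. So the upper bound in (i) follows from (ii) by letting $\rho\downarrow0$. For the lower bound, consider $\bfm=\tanh((1+\epsilon)\bs h^{(k)})$, which satisfies $\|\bfm-\bfm^{(k)}\|\le\epsilon$. By Lemma~\ref{l:B} and \eqref{e:AT},
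\[
\frac{\beta^2}N\sum_i(1-m_i^2)^2\longrightarrow\beta^2\,\EE\cosh^{-4}\big((1+\epsilon)Y\big)<1.
\]
Hence $\bfm\in P_N^1$ w.h.p., and we let $\epsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ex}]
Let $\mathcal B=\{\bfm\in[-1,1]^N:\|\bfm-\bfm^{(k)}\|\le2\rho\}$. For small $\rho$ and large $k$, w.h.p.\ $\TAP_N$ is strongly concave on $\mathcal B$, by Theorem~\ref{t:H} and $\lambda_*<0$. Also $\mathcal B\subset P_N^1$ w.h.p., because \eqref{e:AT} is strict and $x\mapsto(1-x^2)^2$ is Lipschitz on $[-1,1]$. Let $\bfm^*$ be the unique maximizer on $\mathcal B$, and take $c$ from Theorem~\ref{t:P}(ii).

By Theorem~\ref{t:P}, w.h.p.\ some point of $P_N^1$ has $N^{-1}\TAP_N>RS-c$, and all such points lie within distance $\rho$ of $\bfm^{(k)}$. Hence $\bfm^*$ is the unique maximizer on $P_N^1$, and $\|\bfm^*-\bfm^{(k)}\|\le\rho$. Since $I'(x)\to\pm\infty$ as $x\to\pm1$, it lies in the open cube, so it solves \eqref{e:TAP}. By strong concavity it is the only critical point in $\mathcal B$, and $\mathcal B$ contains every point of the cube within distance $\rho$ of $\bfm^*$.

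Applying Theorem~\ref{t:P} with arbitrarily small radii shows that $\|\bfm^*-\bfm^{(k)}\|\to0$ in the iterated limit. Theorem~\ref{t:H} then gives $\lambda_1(\bs H(\bfm^*))\to\lambda_*$. Moreover $\|\bfm^*\|^2\to q$, so by Theorem~\ref{t:P}(ii), $\bfm^*$ is w.h.p.\ also the unique maximizer on $\{\|\bfm\|^2\ge q-c\}$.

Finally, Kusuoka and Nakajima \cite{KN} proved that under the strict AT condition, the overlap of two independent Gibbs samples converges to $q$ in mean square. This implies $\|\bfm^{\rm G}\|^2\to q$ and, by \cite[Theorem~2]{CP}, $N^{-1}\TAP_N(\bfm^{\rm G})\to f(\beta,h)=RS$, both in probability. So Theorem~\ref{t:P}(ii) applies to $\bfm^{\rm G}$ for every radius, and $\|\bfm^{\rm G}-\bfm^*\|\to0$.
\end{proof}

\end{document}
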